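\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Id}{\mathfrak{Id}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Invariant $1$-dimensional representations]{A short proof of the
classification of invariant $1$-dimensional representations of classical
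finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OO$ be a nilpotent orbit of a classical simple Lie algebra, $\cW$ its
finite $W$-algebra, and $\Gamma$ its component group. Premet and Topley showed
that the $\Gamma$-invariant $1$-dimensional representations of $\cW$ form an
affine space. Matvieievskyi parameterized them by the quotient of the character
space of a Levi subalgebra by a reflection group. His main step is to extend
quantizations from $\OO$ to $\Spec\CC[\OO]$, which he does in the
complex-analytic category. We give a short algebraic proof of his theorem. The
obstruction to extending a quantization is a derivation of $\CC[\OO]$ that kills
the linear functions, and it is zero because the normalization of
$\overline{\OO}$ is unramified in codimension $2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $G$ is a simply connected simple algebraic group over $\CC$ with Lie
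algebra $\fg$, and $\OO\subset\fg^*$ is a nilpotent coadjoint orbit. Choose
$e\in\fg$ corresponding to a point of $\OO$ under the Killing form, and write
$\cW=U(\fg,e)$ for Premet's finite $W$-algebra \cite{Pr02}. The
$1$-dimensional representations of $\cW$ are identified with the set
$\Id^1(\cW)$ of two-sided ideals of codimension $1$. The group
$\Gamma=Z_G(e)/Z_G(e)^\circ$ acts on this set, and we are concerned with its
fixed points $\Id^1(\cW)^\Gamma$.

Take a parabolic subgroup $P$ with Levi factor $L$ and a nilpotent orbit
$\OO_0\subset\fl^*$. One calls $\OO$ \emph{birationally induced} from
$(\fl,\OO_0)$ if the natural map
$G\times^P(\overline{\OO}_0+\fp^\perp)\to\fg^*$ has image $\overline{\OO}$ and
is birational onto it. An orbit is \emph{birationally rigid} if this never
happens with a proper Levi subalgebra. By \cite[Section 4]{Lo22}, exactly one
conjugacy class of pairs $(\fl,\OO_0)$ with $\OO_0$ birationally rigid induces
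$\OO$ birationally. Fix such a pair and put
\[
\fP=(\fl/[\fl,\fl])^*,\qquad W=N_G(L,\OO_0)/L,
\]
where $N_G(L,\OO_0)$ is the stabilizer of $\OO_0$ in $N_G(L)$. Our aim is a new
proof of the main theorem of \cite{Ma}.

\begin{theorem}\label{main}
If $\fg$ is classical, there is a natural bijection between
$\Id^1(\cW)^\Gamma$ and $\fP/W$. The finite group $W$ acts on $\fP$ as a
reflection group, so $\Id^1(\cW)^\Gamma$ is parameterized by the points of an
affine space.
\end{theorem}

Premet and Topley \cite[Theorem 2]{PT} were the first to prove that
$\Id^1(\cW)^\Gamma$ is an affine space, by a detailed study of centralizers and
sheets in terms of partitions. They obtain an isomorphism of varieties, whereas
Theorem \ref{main}, here as in \cite{Ma}, is an explicit parameterization of the
set of points. Topley \cite{To} later treated all $1$-dimensional
representations in the classical types, using presentations of semiclassical
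$W$-algebras and reduction modulo $p$.

We keep the framework of \cite{Ma}. Two theorems of Losev, valid for every
$\fg$, identify $\Id^1(\cW)^\Gamma$ with the quantizations of the variety $\OO$,
and $\fP/W$ with the quantizations of the algebra $\CC[\OO]$. The difficulty is
to show that these two kinds of quantization agree. It comes down to the
following statement, whose terms are defined in Section \ref{sec:orbit}.

\begin{theorem}\label{lifting}
Let $\fg$ be classical and let $\cD$ be a graded Hamiltonian quantization of
$\OO$. Then every regular function on $\OO$ lifts to a global section of $\cD$.
\end{theorem}

The obstructions to lifting lie in $H^1(\OO,\cO_\OO)$. If the boundary of $\OO$
has codimension at least $4$, this group is zero and the result is standard;
compare \cite{BPW,Lo15}. Otherwise the group is nonzero. Matvieievskyi saw that
the way around this is the theorem of Kraft and Procesi that the branches of
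$\overline{\OO}$ along a codimension $2$ orbit are normal, and we owe this idea
to him. To use it, he extends $\cD$ to a possibly non-reduced thickening of
$\overline{\OO}$ and analytifies it by a quantum version of GAGA. He then lifts
it to the normalization on product neighborhoods, extends it over the deeper
strata, and algebraizes the result.

We replace all of these steps with one observation. At each order in $\hbar$,
the obstruction is a \emph{derivation} $\CC[\OO]\to H^1(\OO,\cO_\OO)$. The
quantum comoment map lifts the linear functions, so this derivation factors
through the module of differentials of $\CC[\OO]$ over $\CC[\overline{\OO}]$. By
Kraft and Procesi, that module is supported in codimension at least $4$. On the
other hand, every nonzero element of $H^1(\OO,\cO_\OO)$ has support of
codimension $2$. So the derivation is zero. The Leibniz rule in question is the
familiar one for Bockstein homomorphisms; what is new is its use in this
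problem.

\begin{rmk}\label{exceptional}
The assumption on $\fg$ enters only through Lemma \ref{unramified}. Hence both
theorems hold for any simple $\fg$ and any orbit for which the normalization of
$\overline{\OO}$ is unramified over the codimension $2$ orbits, for example when
$\overline{\OO}$ is normal. Some such condition is necessary. The orbit
$\widetilde{A}_1$ in $G_2$ is rigid and has $\Gamma=1$, yet $\cW$ has two
$1$-dimensional representations \cite{Pr14}. Here the normalization is ramified
over the minimal orbit, where the singularity is the surface $m$ of \cite{FJLS}.
\end{rmk}

\subsection{}
Sections \ref{sec:algebra} and \ref{sec:orbit} fix conventions, state Losev's
two theorems, and reduce Theorem \ref{main} to Theorem \ref{lifting} by a
routine localization argument. The new argument is in Section \ref{sec:lift}.
Besides Losev's theorems, it needs two facts about orbit closures: the result of
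Kraft and Procesi, and the Cohen--Macaulay property of $\CC[\OO]$. All four are
also used in \cite{Ma}, and we use no result proved in that paper. All sheaves
are taken in the Zariski topology.

\section{Quantizations of $\CC[\OO]$}\label{sec:algebra}

\subsection{Deformations and microlocalization}
A \emph{formal deformation} of a commutative algebra $A$ is an associative
$\CC[[\hbar]]$-algebra $B$ without $\hbar$-torsion, such that
$B=\varprojlim B/\hbar^nB$, together with an identification $B/\hbar B=A$. A
formal deformation $\cD$ of the structure sheaf of a variety is defined in the
same way, with sheaves of algebras in place of algebras. Isomorphisms of
deformations must be the identity modulo $\hbar$. We write
$\cD_n=\cD/\hbar^n\cD$.

The following construction is standard; see, for instance,
\cite[Section 2]{Ka}.

\begin{lemma}\label{microloc}
Let $B$ be a formal deformation of a finitely generated domain $A$, and let
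$X=\Spec A$. There is a formal deformation $B^{\loc}$ of $\cO_X$, with a
homomorphism $B\to H^0(X,B^{\loc})$ lifting the identity of $A$, that has the
following property. If $Y\subset X$ is open and $\cD$ is a formal deformation of
$\cO_Y$, then any $\CC[[\hbar]]$-algebra homomorphism $B\to H^0(Y,\cD)$ lifting
the restriction $A\to\CC[Y]$ extends uniquely to an isomorphism
$B^{\loc}|_Y\to\cD$.
\end{lemma}

\begin{proof}
For $0\neq f\in A$, let $S_f\subset B/\hbar^nB$ be the preimage of the set of
powers of $f$. Since $(\ad s)^n=0$ for all $s\in B/\hbar^nB$, this is an Ore
set. The $\hbar$-adic filtration of $(B/\hbar^nB)[S_f^{-1}]$ has $n$ quotients,
each equal to $A_f$. By induction on $n$, these localizations are therefore the
sections of a sheaf on the principal open sets $X_f$. Let $B^{\loc}$ be the
inverse limit of these sheaves.

If $X_f\subset Y$, the elements of $S_f$ become invertible in $\cD_n(X_f)$,
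because they are invertible modulo the nilpotent element $\hbar$. This gives the
unique extension $B^{\loc}|_Y\to\cD$. It is the identity modulo $\hbar$, so it
is an isomorphism.
\end{proof}

\subsection{The classification}\label{sec:classification}
In the rest of this section and the next, $A=\CC[\OO]$ and $X=\Spec A$. The
natural map $\nu\colon X\to\overline{\OO}$ is the normalization. It is an
isomorphism over $\OO$, so we view $\OO$ as an open subset of $X$; its
complement has codimension at least $2$. The variety $X$ has rational
singularities, and in particular is Cohen--Macaulay \cite{Hi,Pa}.

As in \cite{Lo10}, we let $\CC^\times$ act on $\OO$ by dilations so that linear
functions have weight $2$. Then $A=\bigoplus_{i\ge0}A_i$ is concentrated in even
degrees, $A_0=\CC$, each $A_i$ is finite dimensional, and the Poisson bracket
has degree $-2$.

A \emph{graded formal quantization} of $A$ is a formal deformation $B$ with two
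further requirements. First, $[B,B]\subset\hbar^2B$, and
$\hbar^{-2}[\cdot,\cdot]$ induces the Poisson bracket of $A$. Second, $B$
carries an action of $\CC^\times$ by automorphisms that lifts the action on $A$,
gives $\hbar$ weight $1$, and is rational on each $B/\hbar^nB$. Let $\cQ(A)$ be
the set of these objects up to $\CC^\times$-equivariant isomorphism.

If $B^i\subset B$ is the subspace of weight $i$, then $B=\prod_{i\ge0}B^i$ and
$B^i/\hbar B^{i-1}=A_i$. The algebra $(\bigoplus_iB^i)/(\hbar-1)$ is a filtered
quantization of $A$, and $B$ is its completed Rees algebra. Thus $\cQ(A)$ is
also the set of isomorphism classes of filtered quantizations of $A$. Doubling
the usual grading of $A$, as we have done, does not change this set.

\begin{theorem}[{Losev \cite[Theorem 3.4 and Section 4]{Lo22}}]\label{algebra}
For any simple $\fg$, the group $W$ acts on $\fP$ as a reflection group, and
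$\cQ(A)$ is in natural bijection with $\fP/W$.
\end{theorem}

\section{Quantizations of the orbit}\label{sec:orbit}

\subsection{Hamiltonian quantizations and $W$-algebras}
Following \cite[Section 3.1]{Lo10}, a \emph{graded Hamiltonian quantization} of
$\OO$ is a formal deformation $\cD$ of $\cO_\OO$ with the following properties
and structures.
\begin{itemize}
\item[(i)] $[\cD,\cD]\subset\hbar^2\cD$, and $\hbar^{-2}[\cdot,\cdot]$ induces
the Poisson bracket of $\cO_\OO$.
\item[(ii)] The action of $G\times\CC^\times$ on $\cO_\OO$ is lifted to an
action on $\cD$ by automorphisms, algebraic on each $\cD_n$, for which $\hbar$
is $G$-invariant of weight $1$.
\item[(iii)] There is given a $G$-equivariant linear map
$\varphi\colon\fg\to H^0(\OO,\cD)$, the \emph{quantum comoment map}. For
$\xi\in\fg$, the section $\varphi(\xi)$ has weight $2$ and lifts the linear
function $\xi|_\OO$, and $\hbar^{-2}[\varphi(\xi),\cdot]$ is the derivation by
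which $\xi$ acts on $\cD$.
\end{itemize}
Let $\cQ(\OO)$ be the set of these objects up to isomorphisms preserving the
action and $\varphi$.

\begin{theorem}[{Losev \cite[Theorem 1.1]{Lo10}}]\label{orbit}
For any simple $\fg$, the set $\cQ(\OO)$ is in natural bijection with
$\Id^1(\cW)^\Gamma$.
\end{theorem}

As Losev explains, a closely related result goes back to Moeglin. This theorem
is the only information about $\cW$ that we need.

\subsection{Restriction to the orbit}

\begin{lemma}\label{restriction}
For any simple $\fg$, the rule $B\mapsto\cD_B:=B^{\loc}|_\OO$ defines an
injective map $\cQ(A)\to\cQ(\OO)$. Its image consists of those $\cD$ for which
$H^0(\OO,\cD)\to A$ is surjective.
\end{lemma}

\begin{proof}
Let $B$ be a graded formal quantization of $A$. Since $A_0=\CC$ and $A_1=0$, the
weight space $B^2$, with the bracket $\hbar^{-2}[\cdot,\cdot]$, is a central
extension of the Lie algebra $A_2$ by $\CC\hbar^2$. By Whitehead's lemmas,
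$\fg\to A_2$ has a unique lift to a Lie algebra homomorphism
$\varphi\colon\fg\to B^2$. The derivations $\hbar^{-2}[\varphi(\xi),\cdot]$
preserve the finite dimensional spaces $B^i$, so they integrate to an action of
$G$ on $B$. This action commutes with $\CC^\times$ and lifts the action on $A$.
By the uniqueness of $\varphi$, isomorphisms of quantizations respect $\varphi$
and the $G$-action. These structures pass to Ore localizations and give $\cD_B$
the properties (i)--(iii). So the map is well defined.

The homomorphism $B/\hbar^nB\to H^0(\OO,\cD_B/\hbar^n\cD_B)$ is bijective for
$n=1$, hence for all $n$ by induction and the left exactness of $H^0$. Therefore
$H^0(\OO,\cD_B)=B$. This proves that the map is injective and that
$H^0(\OO,\cD_B)$ surjects onto $A$.

Conversely, let $\cD$ be such that $B:=H^0(\OO,\cD)$ surjects onto $A$. As $\cD$
has no $\hbar$-torsion, $H^0(\OO,\hbar^n\cD)=\hbar^nB$. So
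$B/\hbar^nB\to H^0(\OO,\cD_n)$ is injective, and it is surjective by induction
on $n$. It follows that $B$ is a graded formal quantization of $A$. By (iii),
the quantum comoment map of $\cD$ is a Lie algebra homomorphism $\fg\to B^2$
lifting $\fg\to A_2$, so it is the map $\varphi$ constructed above. The two
actions of $G$ on $B$ then have the same differential and coincide. By Lemma
\ref{microloc}, the identity of $B$ extends uniquely to an isomorphism
$\cD_B\to\cD$, and uniqueness makes it $G\times\CC^\times$-equivariant.
\end{proof}

\section{Lifting regular functions}\label{sec:lift}

\subsection{The normalization in codimension $2$}
Recall that two pointed varieties are \emph{smoothly equivalent} if a third
pointed variety admits smooth morphisms to both. We use the following result;
see also the summary in \cite[Section 1]{FJLS}.

\begin{theorem}[{Kraft--Procesi \cite{KP79}, \cite[Theorem 2]{KP82}}]\label{KP}
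The closure of a nilpotent conjugacy class of $\mathrm{GL}_N$ is normal. The
closure of a nilpotent conjugacy class of $\mathrm{O}_N$ or $\mathrm{Sp}_N$, at
a point of a class of codimension $2$, is smoothly equivalent to a Kleinian
singularity or to a union of two Kleinian singularities meeting at their
singular points.
\end{theorem}

Put $A=\CC[\OO]$ and $R=\CC[\overline{\OO}]\subset A$, and let $\Omega_{A/R}$ be
the module of K\"ahler differentials.

\begin{lemma}\label{unramified}
If $\fg$ is classical, the support of $\Omega_{A/R}$ has codimension at least
$4$ in $\Spec A$.
\end{lemma}

\begin{proof}
Normalization commutes with smooth base change. So the scheme-theoretic fiber of
the normalization over a point depends only on the smooth equivalence class of
that point. For a normal variety this fiber is a reduced point, and for a union
of two normal surfaces it consists of at most two reduced points. By Theorem
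\ref{KP}, the fibers of $\nu$ over orbits of codimension at most $2$ are
therefore reduced. (In type $D$ the variety $\overline{\OO}$ may be one of two
irreducible components of the closure of an $\mathrm{O}_N$-class. Its
normalization is then a connected component of the normalization of that
closure, and the conclusion is the same.)

The restriction of $\Omega_{A/R}$ to a reduced finite fiber is zero, so by
Nakayama's lemma $\Omega_{A/R}$ vanishes at the points of such a fiber. The
lemma follows because $\nu$ is finite and the remaining orbits, being even
dimensional, have codimension at least $4$.
\end{proof}

\subsection{The obstruction is a derivation}\label{sec:obstruction}
In this subsection $X=\Spec A$ is any irreducible Cohen--Macaulay affine
variety, and $j\colon Y\hookrightarrow X$ is an open subset whose complement has
codimension at least $2$. Poisson brackets and group actions play no role.

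If $T\subset X$ is closed of codimension at least $r$, then $H^i_T(X,\cO_X)=0$
for $i<r$, and likewise on affine open subsets of $X$
\cite[Theorem 3.8]{Ha}. Consequently $j_*\cO_Y=\cO_X$, and
$H^1(X\setminus T,\cO_X)=0$ when $r\ge3$.

\begin{lemma}\label{support}
An element $c$ of the $A$-module $H^1(Y,\cO_Y)$ whose support has codimension at
least $3$ is zero.
\end{lemma}

\begin{proof}
The quasi-coherent sheaf associated with $H^1(Y,\cO_Y)$ is $R^1j_*\cO_Y$, which
vanishes on $Y$. Hence $V=X\setminus\Supp c$ contains $Y$. The Leray spectral
sequence of $Y\hookrightarrow V$ gives an exact sequence
\[
H^1(V,\cO_V)\longrightarrow H^1(Y,\cO_Y)\longrightarrow H^0(V,R^1j_*\cO_Y).
\]
The first term is zero, and the second arrow kills $c$ by the definition of $V$.
\end{proof}

\begin{prop}\label{key}
Let $\cD$ be a formal deformation of $\cO_Y$, and let $R\subset A$ be a
subalgebra whose elements lift to $H^0(Y,\cD)$. If the support of $\Omega_{A/R}$
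has codimension at least $3$, then every element of $A$ lifts to $H^0(Y,\cD)$.
\end{prop}

\begin{proof}
Put $E_n=H^0(Y,\cD_n)$, so that $E_1=A$ and $H^0(Y,\cD)=\varprojlim E_n$. It
suffices to show that $E_{n+1}\to E_n$ is surjective for all $n\ge1$. We use
induction on $n$.

By the inductive hypothesis, the reduction map $E_n\to A$, $a\mapsto\bar a$, is
surjective. Its kernel is $\hbar E_n$. This is clear for $n=1$. For $n>1$ it
follows from the exact sequence
$0\to\cD_{n-1}\xrightarrow{\hbar}\cD_n\to\cO_Y\to0$ and the surjectivity of
$E_n\to E_{n-1}$. Thus $E_n/\hbar E_n=A$.

The exact sequence $0\to\cO_Y\xrightarrow{\hbar^n}\cD_{n+1}\to\cD_n\to0$ gives
an exact sequence
\[
E_{n+1}\longrightarrow E_n\xrightarrow{\ \delta\ }H^1(Y,\cO_Y),
\]
and we have to prove that $\delta=0$. Given $a,b\in E_n$, choose lifts $a_i,b_i$
to $\cD_{n+1}$ on the members of an open cover of $Y$. Write
$a_i-a_k=\hbar^n\alpha_{ik}$ and $b_i-b_k=\hbar^n\beta_{ik}$. The cocycles
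$(\alpha_{ik})$ and $(\beta_{ik})$ represent $\delta(a)$ and $\delta(b)$. Since
$\hbar^{n+1}=0$ in $\cD_{n+1}$,
\[
a_ib_i-a_kb_k=a_i(b_i-b_k)+(a_i-a_k)b_k
=\hbar^n(\bar a\,\beta_{ik}+\bar b\,\alpha_{ik}).
\]
In other words,
\begin{equation}\label{leibniz}
\delta(ab)=\bar a\,\delta(b)+\bar b\,\delta(a).
\end{equation}

The map $\delta$ kills the image of $H^0(Y,\cD)$ in $E_n$. In particular
$\delta(\hbar)=0$, and \eqref{leibniz} gives $\delta(\hbar E_n)=0$. So $\delta$
descends to a derivation of $A=E_n/\hbar E_n$, and this derivation vanishes on
$R$. It therefore factors through an $A$-linear map
\[
\Omega_{A/R}\longrightarrow H^1(Y,\cO_Y).
\]
Each element of the image has support contained in $\Supp\Omega_{A/R}$, so it is
zero by Lemma \ref{support}. Hence $\delta=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{lifting} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{lifting}]
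Take $A=\CC[\OO]$, $Y=\OO$ and $R=\CC[\overline{\OO}]$. As recalled in Section
\ref{sec:classification}, the assumptions of Section \ref{sec:obstruction} hold.
The functions that lift to $H^0(\OO,\cD)$ form a subalgebra of $A$. It contains
the linear functions, which are lifted by the quantum comoment map, and so it
contains $R$. By Lemma \ref{unramified}, Proposition \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{lifting} and Lemma \ref{restriction}, restriction to $\OO$ is a
bijection $\cQ(\CC[\OO])\to\cQ(\OO)$, with inverse $\cD\mapsto H^0(\OO,\cD)$.
Together with Theorems \ref{algebra} and \ref{orbit}, this gives bijections
\[
\fP/W\ \xrightarrow{\ \sim\ }\ \cQ(\CC[\OO])\ \xrightarrow{\ \sim\ }\ \cQ(\OO)
\ \xrightarrow{\ \sim\ }\ \Id^1(\cW)^\Gamma .
\]
The group $W$ acts on $\fP$ as a reflection group by Theorem \ref{algebra}, so
$\fP/W$ is an affine space by the Chevalley--Shephard--Todd theorem.
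\end{proof}

\end{document}
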